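\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\htop}{h_{\rm top}}
\newcommand{\hs}{h_{\rm spec}^\bot}
\newcommand{\hm}{h_{\max}}
\newcommand{\Mm}{M_{\max}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Prescribed sets of maximizing measures]{Prescribed sets of maximizing measures for continuous functions on non-Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a continuous function on a subshift, with a maximizing measure whose entropy exceeds the obstruction entropy to specification. We determine which Choquet simplices, with which entropy functions above this threshold, occur as sets of maximizing measures of functions arbitrarily close to $f$. The only restrictions come from the semicontinuity of entropy and from intrinsic ergodicity, and all maximizing measures can be taken fully supported. This strengthens a theorem of Shinoda, Takahasi and Yamamoto, whose entropy threshold we show to be optimal. We also disprove the conjecture of Hofbauer and Raith on the density of periodic measures for transitive piecewise monotonic maps, and show that for a map with $k$ monotonic pieces at most $2k-2$ ergodic measures violate it.
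\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a subshift over a finite alphabet, and let $M$ be the simplex of shift-invariant Borel probability measures on $\Sigma$ with the weak* topology. For $f$ in the space $C(\Sigma)$ of real continuous functions with the supremum norm, put
\[\hat f(\mu)=\int f\,{\rm d}\mu,\quad \Lambda(f)=\max_{M}\hat f,\quad \Mm(f)=\{\mu\in M\colon \hat f(\mu)=\Lambda(f)\}.\]
The elements of $\Mm(f)$ are the {\it maximizing measures} of $f$. A basic problem of ergodic optimization \cite{Jen19} is to describe how they behave as $f$ varies.

Two kinds of behavior are known to coexist. Extending work of Bousch and Jenkinson \cite{BJ02} and Br\'emont \cite{Bre08}, Morris \cite{Mor10} proved that under Bowen's specification property a generic continuous function has a single maximizing measure, of full support and zero entropy. On mixing Markov shifts, Shinoda \cite{Shi18} found a dense set of functions with uncountably many fully supported ergodic maximizing measures of positive entropy.

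Shinoda, Takahasi and Yamamoto \cite{STY24} brought these results together by means of the obstruction entropy to specification $\hs(\Sigma)$ of Climenhaga and Thompson \cite{CT13,CT14}. Write $h(\mu)$ for the entropy of $\mu$, and set
\[\hm(f)=\max\{h(\mu)\colon\mu\in\Mm(f)\}.\]
Their main theorem \cite[Theorem~A]{STY24} says that for $\hs(\Sigma)\le H<\htop(\Sigma)$,
\begin{itemize}
\item[(S1)] the set $\{\hm\le H\}$ is a dense $G_\delta$ subset of $C(\Sigma)$;
\item[(S2)] every $f$ with $\hm(f)>H$ is a limit of functions that have uncountably many fully supported ergodic maximizing measures of entropy greater than $H$.
\end{itemize}
Liu, Wang and Wu \cite{LWW26} have obtained analogous statements for flows. On transitive Markov shifts, Hou, Lin and Tian \cite[\S7.2]{HLT26} arranged that the uncountably many measures have distinct entropies. The results of type (S2) locate a large family of measures inside the maximizing set, but do not identify that set or the entropy function on it.

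\subsection{Statements of the results}
A {\it profile} is a pair $(K,\eta)$, where $K$ is a non-empty metrizable Choquet simplex and $\eta\colon K\to[0,\infty)$ is affine and upper semicontinuous. We say $g\in C(\Sigma)$ {\it realizes} $(K,\eta)$ if there is an affine homeomorphism $\Phi\colon K\to\Mm(g)$ with $h\circ\Phi=\eta$. Every $g$ realizes some profile. We say $g$ {\it fully realizes} $(K,\eta)$ if, in addition, all measures in $\Mm(g)$ are fully supported.

\begin{thmA}
Let $\Sigma$ be a subshift and let $f\in C(\Sigma)$ satisfy $\hm(f)>\hs(\Sigma)$. For a profile $(K,\eta)$ with $\eta\ge\hs(\Sigma)$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is a limit of functions that realize $(K,\eta)$.
\item[(b)] $f$ is a limit of functions that fully realize $(K,\eta)$.
\item[(c)] $\eta\le\hm(f)$, and $\eta$ takes the value $\htop(\Sigma)$ at no more than one point.
\end{itemize}
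\end{thmA}

Both (S1) and (S2) are special cases. Taking for $K$ a point and $\eta=\hs(\Sigma)$ gives the density in (S1); the $G_\delta$ property holds because $\hm$ is upper semicontinuous. Taking for $K$ the probability measures on $[0,1]$, and for $\eta$ a constant in $(H,\hm(f))$, gives (S2), now with an exact entropy and with control of all maximizing measures. One may equally take the Poulsen simplex, so that the ergodic maximizing measures are dense among all maximizing measures.

When $\hs(\Sigma)=0$, Theorem~A covers all profiles. With $f=0$ it then classifies the sets $\Mm(g)$, $g\in C(\Sigma)$, together with their entropy functions. As far as we know, this is new even for full shifts. A related result is the theorem of Downarowicz and Serafin \cite{DS03} that every profile is the simplex of invariant measures of some minimal subshift.

Ergodic measures are {\it entropy dense} if every $\mu\in M$ is a limit of ergodic measures whose entropies tend to $h(\mu)$. When $\hs(\Sigma)=0$, this condition makes the functions in (S2) dense \cite[Theorem~B]{STY24}. We strengthen the conclusion and prove the converse.

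\begin{thmB}
Let $\Sigma$ be a subshift with $0=\hs(\Sigma)<\htop(\Sigma)$. The following are equivalent:
\begin{itemize}
\item[(a)] Ergodic measures are entropy dense.
\item[(b)] Every ergodic measure is a limit of ergodic measures of positive entropy.
\item[(c)] The set $\{\hm>0\}$ is dense in $C(\Sigma)$.
\item[(d)] For every non-empty metrizable Choquet simplex $K$, a dense set of functions fully realize $K$ with a positive constant entropy function.
\end{itemize}
If they hold, then for every $K$ a dense set of functions fully realize $(K,0)$, and a generic function has a single maximizing measure, of full support and zero entropy.
\end{thmB}

A principal class of examples in \cite{STY24} consists of the coding spaces $\Sigma_T$ of transitive piecewise monotonic maps $T$ with positive entropy. Whether the conditions of Theorem~B hold for all of them depends on a conjecture of Hofbauer and Raith \cite{HR98}: every ergodic measure of such a map is a limit of periodic measures. It is known for several classes, among them monotonic mod one maps \cite{Hof87} and maps with two pieces \cite{HR98}, and for measures of positive entropy \cite{Taz23}. Call an ergodic measure on $\Sigma_T$ {\it exceptional} if it is not a limit of periodic measures.

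\begin{thmC}\leavevmode
\begin{itemize}
\item[(a)] Let $T$ be a transitive piecewise monotonic map with $k$ pieces and positive entropy. Then $\Sigma_T$ has at most $2k-2$ exceptional measures. Each has zero entropy and is the only maximizing measure of every function in some non-empty open set. All other ergodic measures are limits of ergodic measures of positive entropy.
\item[(b)] For every $r\ge1$ there is such a map, with $2r+4$ pieces and constant slope $2$, for which $\Sigma_T$ has at least $r$ exceptional measures. The map itself has $r$ ergodic measures that are not limits of its periodic measures.
\end{itemize}
\end{thmC}

Thus the conjecture fails already with six pieces, and the bound in (a) has the right order of growth. The conditions of Theorem~B hold for $\Sigma_T$ exactly when there is no exceptional measure.

The last theorem concerns the two places where $\hs(\Sigma)$ enters Theorem~A.

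\begin{thmD}\leavevmode
\begin{itemize}
\item[(a)] For every $H>0$ there is a subshift with $\hs(\Sigma)=H<\htop(\Sigma)$ carrying a measure of entropy $H$, not fully supported, which is the only maximizing measure of every function in some non-empty open set.
\item[(b)] There are a subshift $\Sigma$ and $f\in C(\Sigma)$ with $\hm(f)>\hs(\Sigma)$ such that no function near $f$ has a maximizing measure of zero entropy.
\end{itemize}
\end{thmD}

By (a), the inequality $\hm(f)>\hs(\Sigma)$ cannot be relaxed, and both (S1) and (S2) can fail at every level below $\hs(\Sigma)$. Part (a) also shows that every positive number is an obstruction entropy; examples with positive obstruction entropy were first given in \cite[Theorem~C]{STY24}. By (b), the hypothesis $\eta\ge\hs(\Sigma)$ cannot be dropped. We do not know whether it can be weakened to $\eta>0$, nor the exact maximal number of exceptional measures for given $k$.

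\subsection{Structure of the paper}
The proof of (S2) in \cite{STY24} uses paths of equilibrium states and a theorem of Bishop--Phelps type. We instead embed $K$ as a closed face of $M$ near a given measure, by a Baire category argument in a space of affine maps, and then expose this face by a small perturbation. The first step is inspired by the universality of the Poulsen simplex \cite{LOS78}. The second is a quantitative form of Jenkinson's realization of closed faces as maximizing sets \cite{Jen06}. Faces spanned by compact sets of ergodic measures are used in \cite{HLT26} to realize multifractal spectra.

In \S2 we prove the required approximation of measures. Theorems~A and B are proved in \S3, Theorem~C in \S4, and Theorem~D in \S5.

\section{Preliminaries}

\subsection{Words and measures}
Subshifts may be one-sided or two-sided. We write $\sigma$ for the shift, $\mathcal L$ for the language of $\Sigma$, $|w|$ for the length of a word $w$, and $[w]$ for its cylinder. For a set $\mathcal D$ of words, $\mathcal D_n$ consists of its words of length $n$, and $h(\mathcal D)=\limsup\frac1n\log\#\mathcal D_n$. If $\mathcal D$ is infinite and closed under taking subwords, then the sequences all of whose subwords lie in $\mathcal D$ form a non-empty subshift of entropy $h(\mathcal D)$.

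Enumerate the non-empty words over the alphabet as $u_1,u_2,\ldots$. We identify $\mu\in M$ with the vector $(\mu[u_j])_j$. For a non-empty word $w$, let $\bar w$ be the vector whose $j$-th entry is the number of occurrences of $u_j$ in $w$ divided by $|w|$. The norm $\|a\|_*=\sum_j2^{-j}|a_j|$ induces the weak* topology on $M$. If $w$ is a concatenation of long words and of a small proportion of other symbols, then $\bar w$ is close to the length-weighted average of the vectors of the long words. We use this without comment.

The entropy function on $M$ is affine and upper semicontinuous. Each $\Mm(f)$ is a closed face of $M$, so $\hm(f)$ is attained at an ergodic measure. Moreover,
\begin{equation}\label{usc}
g_n\to f,\quad \mu_n\in\Mm(g_n),\quad\mu_n\to\mu\quad\Longrightarrow\quad\mu\in\Mm(f).
\end{equation}
In particular $\hm$ is upper semicontinuous.

\subsection{Obstruction entropy to specification}
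A set $\mathcal G\subset\mathcal L$ has {\it (W)-specification} with gap size $t$ if for any $v_1,\ldots,v_n\in\mathcal G$ there are words $y_i$ of length at most $t$ with $v_1y_1v_2\cdots y_{n-1}v_n\in\mathcal L$. A {\it decomposition} consists of sets $\mathcal C^p,\mathcal G,\mathcal C^s\subset\mathcal L$ such that every word of $\mathcal L$ can be written as $uvw$ with $u\in\mathcal C^p$, $v\in\mathcal G$, $w\in\mathcal C^s$. Let $\mathcal G^N$ be the set of words of $\mathcal L$ that can be so written with $|u|,|w|\le N$. Call the decomposition {\it admissible} if every $\mathcal G^N$ has (W)-specification. Then $\hs(\Sigma)$ is the infimum of $h(\mathcal C^p\cup\mathcal C^s)$ over admissible decompositions.

\begin{thm}[\cite{CT13}, Theorem~C]\label{CT}
If $\hs(\Sigma)<\htop(\Sigma)$, then $\Sigma$ has a unique measure of maximal entropy $\mu_{\rm top}$. It is ergodic and fully supported.
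\end{thm}

Full support follows from the lower Gibbs bound on each $\mathcal G^N$ proved there. We put
\[E=\{\mu\in M\colon\mu\text{ is ergodic and }h(\mu)>\hs(\Sigma)\}.\]

\subsection{Approximations of ergodic measures}
The next proposition refines \cite[Proposition~2.4]{STY24}: it treats convex combinations and controls the entropy from both sides. The gluing argument is of a familiar kind, see \cite{PS05}.

\begin{prop}\label{approx}
Let $\mu$ be a finite convex combination of measures in $E$. For any $s\in[0,h(\mu)]$, $z\in\mathcal L$ and $\e>0$ there is an ergodic $\nu$ such that
\[\|\nu-\mu\|_*<\e,\qquad|h(\nu)-s|<\e,\qquad\nu[z]>0.\]
\end{prop}

\begin{lemma}\label{good}
Suppose $\mu$ is ergodic and a decomposition satisfies $h(\mathcal C^p\cup\mathcal C^s)<h(\mu)$. There is $N$ such that for every $\delta>0$ and all large $n$, the set $\mathcal G^N$ contains at least $e^{n(h(\mu)-\delta)}$ words $w$ of length $n$ with $\|\bar w-\mu\|_*<\delta$.
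\end{lemma}
\begin{proof}
Pass to the natural extension if $\Sigma$ is one-sided. Put $\mathcal C=\mathcal C^p\cup\mathcal C^s$ and fix $H\in(h(\mathcal C),h(\mu))$. The cylinders $[w]$ with $w\in\mathcal C$ and $\mu[w]\le e^{-H|w|}$ have summable measures. Apply the Borel--Cantelli lemma and the Shannon--McMillan--Breiman theorem for $\sigma$ and $\sigma^{-1}$. For almost every $x$, only finitely many of the words $x_1\cdots x_j$ and $x_{-j+1}\cdots x_0$ then lie in $\mathcal C$.

By invariance there is $N$ such that for every $n$, with probability at least $1/2$, the word $w=x_1\cdots x_n$ has no prefix or suffix in $\mathcal C$ longer than $N$. Such a word lies in $\mathcal G^N$. For large $n$, with probability at least $1/4$ it also satisfies $\|\bar w-\mu\|_*<\delta$ and $\mu[w]\le e^{-n(h(\mu)-\delta/2)}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{approx}]
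Write $\mu=\sum_{i=1}^rp_i\mu_i$ with $p_i>0$ and $\mu_i\in E$. Choose an admissible decomposition with $h(\mathcal C^p\cup\mathcal C^s)<\min_ih(\mu_i)$. Take $N$ so large that $z\in\mathcal G^N$ and Lemma~\ref{good} applies to every $\mu_i$, and let $t$ be a gap size for $\mathcal G^N$.

Put $\theta=s/h(\mu)$ and fix $0<\delta<\min\{\e/2,\min_ih(\mu_i)\}$. For large $n$ choose sets $\mathcal V_i\subset\mathcal G^N$ of words $v$ of length $n_i=\lfloor p_in\rfloor$ with $\|\bar v-\mu_i\|_*<\delta$, such that
\[\#\mathcal V_i=\lceil e^{\theta n_i(h(\mu_i)-\delta)}\rceil.\]
Then $V=\prod_i\#\mathcal V_i$ satisfies $\frac1n\log V\to s-\theta\delta$.

A {\it block} is a word $zy_0v_1y_1\cdots v_ry_r$ with $v_i\in\mathcal V_i$ and $|y_i|\le t$. As $n\to\infty$, blocks have length $n+O(1)$ and there are $O(V)$ of them. Let $\mathcal D$ be the set of words of $\mathcal L$ that occur in concatenations of blocks. Counting concatenations gives $h(\mathcal D)\le\frac1n\log V+o(1)$.

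Conversely, by specification each of the $V^l$ choices of the $v_i$ in $l$ successive blocks occurs in some concatenation that lies in $\mathcal L$. This concatenation and the lengths of its gaps determine the choice. So $\mathcal D$ contains at least $V^l(t+1)^{-l(r+1)}$ words of length $l(n+O(1))$, and $h(\mathcal D)\ge\frac1n\log V-o(1)$.

Hence $\mathcal D$ defines a subshift $Y\subset\Sigma$ of entropy $s-\theta\delta+o(1)$. Every invariant measure on $Y$ is within $\delta+o(1)$ of $\mu$. It charges $[z]$, since $z$ occurs with bounded gaps. Take $n$ large and let $\nu$ be an ergodic measure of maximal entropy of $Y$.
\end{proof}

\section{On the proofs of Theorems A and B}
In \S\ref{FA} we collect facts on simplices. The embedding of a profile is constructed in \S\ref{emb}, and the two theorems are deduced afterwards.

\subsection{Functional analysis}\label{FA}
Let $K$ be a metrizable Choquet simplex, and $A(K)$ the separable Banach space of continuous affine functions on $K$. A map from $K$ to a convex set has {\it finite rank} if it is a finite sum $x\mapsto\sum_i\lambda_i(x)y_i$, where $\lambda_i\in A(K)$, $\lambda_i\ge0$ and $\sum_i\lambda_i=1$. We need the following facts. For (F1)--(F4) see \cite{Alf71}.
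\begin{itemize}
\item[(F1)] (Edwards) If $u$ is convex and upper semicontinuous, $v$ is concave and lower semicontinuous, and $u\le v$, then $u\le a\le v$ for some $a\in A(K)$.
\item[(F2)] (Riesz decomposition) If $u_i,v,w\in A(K)$ are non-negative and $\sum_iu_i\le v+w$, then $u_i=v_i+w_i$ with non-negative $v_i,w_i\in A(K)$ such that $\sum_iv_i\le v$ and $\sum_iw_i\le w$.
\item[(F3)] Every closed face is the zero set of a non-negative $a\in A(K)$.
\item[(F4)] A lower semicontinuous affine function is the supremum of the $a\in A(K)$ lying strictly below it. If $u$ is continuous and $x$ is an extreme point, then $u(x)=\inf\{a(x)\colon a\in A(K),\ a>u\}$.
\item[(F5)] The identity of $K$ is a uniform limit of finite rank maps $K\to K$.
\item[(F6)] Every $a\in A(M)$ equals $\hat\varphi$ for some $\varphi\in C(\Sigma)$ with $\|\varphi\|\le2\|a\|$.
\end{itemize}
For (F5), write $K$ as an inverse limit of finite-dimensional simplices with surjective affine bonding maps \cite[Theorem~5.2]{LL71}. Then compose the projections with affine sections, obtained by lifting the vertices. Fact (F6) goes back to \cite{IP84}. It follows by summing a series, because the functions $\hat\varphi$ are dense in $A(M)$ and the Birkhoff averages $\frac1nS_n\varphi$, which define the same $\hat\varphi$, have norms tending to $\|\hat\varphi\|$.

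\begin{lemma}\label{expose}
Let $f\in C(\Sigma)$, $\e>0$, and let $F$ be a non-empty closed face of $M$ on which $\hat f\ge\Lambda(f)-\e$. There is $g\in C(\Sigma)$ with $\|g-f\|\le2\e$ and $\Mm(g)=F$.
\end{lemma}
\begin{proof}
Put $b=\Lambda(f)-\hat f\ge0$. Since $F$ is a closed face, $b1_F$ is convex and upper semicontinuous. By (F1) there is $a\in A(M)$ with $b1_F\le a\le\min\{b,\e\}$. By (F3) there is $a'\in A(M)$ with $0\le a'\le\e$ and zero set $F$. Apply (F6) to $a-a'$ and put $g=f+\varphi$. Then $\hat g=\Lambda(f)-(b-a)-a'$ attains its maximum exactly on $F$.
\end{proof}

The next lemma lets us treat profiles that reach the topological entropy.

\begin{lemma}\label{dom}
Let $d\in A(K)$ be non-negative with at most one zero, and let $\theta>0$. The identity of $K$ is a uniform limit of finite rank maps $\pi\colon K\to K$ with $d\circ\pi\le(1+\theta)d$.
\end{lemma}
\begin{proof}
If $d$ has no zero, this is immediate from (F5). Suppose $d(x_0)=0$. Given $\delta>0$, take $\pi_0=\sum_i\lambda_ie_i$ from (F5) so close to the identity that $\sum_id(e_i)\lambda_i\le d+\delta^2$. By (F2), write $d(e_i)\lambda_i=v_i+w_i$ with $\sum v_i\le d$ and $\sum w_i\le\delta^2$. Put $\lambda_i'=v_i/d(e_i)$ if $d(e_i)\ge\delta$, and $\lambda'_i=0$ otherwise. Then $0\le\lambda_i'\le\lambda_i$, and
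\[\pi=\sum_i\lambda_i'e_i+\Big(1-\sum_i\lambda_i'\Big)x_0\]
satisfies $d\circ\pi\le d$. The total weight removed from the points with $d(e_i)\ge\delta$ is at most $\delta$. So for each $a\in A(K)$,
\[\|a\circ\pi-a\circ\pi_0\|\le2\delta\|a\|+\sup_{\{d<\delta\}}|a-a(x_0)|,\]
which tends to $0$ with $\delta$.
\end{proof}

\subsection{Embedding a profile as a face}\label{emb}

\begin{prop}\label{embed}
Let $\mu\in E$. Let $(K,\eta)$ be a profile with $\hs(\Sigma)\le\eta\le h(\mu)$, such that $\eta=\htop(\Sigma)$ at no more than one point. Every neighborhood of $\mu$ contains a closed face $F$ of $M$ consisting of fully supported measures, with an affine homeomorphism $\Phi\colon K\to F$ such that $h\circ\Phi=\eta$.
\end{prop}

\begin{proof}
Put $D=\htop(\Sigma)-h$ and $\ell=\htop(\Sigma)-\eta$. Both functions are non-negative, affine and lower semicontinuous. Let $\mathscr A$ be the set of finite rank maps $\Phi=\sum_i\lambda_i\nu_i$ on $K$ with $\nu_i\in E$ and $D\circ\Phi\le\ell$. It contains the constant map $\mu$. For $\Phi\in\mathscr A$ we have $D\circ\Phi\in A(K)$.

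Let $\overline{\mathscr A}$ be the closure of $\mathscr A$ for the metric $\sup_x\|\Phi(x)-\Psi(x)\|_*$. It is a complete space of continuous affine maps $K\to M$, and all of them satisfy $D\circ\Phi\le\ell$. We show in three steps that a generic $\Phi\in\overline{\mathscr A}$ has the required properties. Choosing it near the constant map $\mu$ then proves the proposition.
\medskip

\noindent{\it Step 1: The perturbation.}
Let $\Phi\in\mathscr A$ and $z\in\mathcal L$, and let $b\in A(K)$ satisfy $b<\ell$. We claim that there are a finite rank map $\pi=\sum_i\lambda_ie_i$ and distinct measures $\nu_i\in E$ with $\nu_i[z]>0$, such that $\pi$ is as close to the identity as we wish, $\max_i\|\nu_i-\Phi(e_i)\|_*$ is as small as we wish, and
\begin{equation}\label{pert}
\Phi'=\sum_i\lambda_i\nu_i\quad\text{satisfies}\quad b<D\circ\Phi'\le\ell.
\end{equation}
In particular $\Phi'$ belongs to $\mathscr A$ and is as close to $\Phi$ as we wish.

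Let $\kappa=\min(\ell-b)>0$. By (F1) there are functions $d\in A(K)$ with
\[\max\{D\circ\Phi,\ b+\kappa\}\le d\le\ell.\]
By (F4) and (F1), each point where $\ell>0$ has a neighborhood on which one of them is positive. A countable convex combination therefore gives such a $d$ that vanishes only where $\ell$ does, hence at no more than one point.

For small $\theta>0$ take $\pi=\sum_i\lambda_ie_i$ from Lemma~\ref{dom}, with the $e_i$ distinct. If $d(e_i)=0$, then $\Phi(e_i)=\mu_{\rm top}$ by Theorem~\ref{CT}, and we put $\nu_i=\mu_{\rm top}$. Otherwise consider $\mu_i=(1-2\theta)\Phi(e_i)+2\theta\mu_{\rm top}$. It is a convex combination of measures in $E$, and $D(\mu_i)\le(1-2\theta)d(e_i)$. Since $d(e_i)\le\ell(e_i)\le\htop(\Sigma)$, Proposition~\ref{approx} gives an ergodic $\nu_i$ within $\theta$ of $\mu_i$ such that $\nu_i[z]>0$ and
\[(1-2\theta)d(e_i)<D(\nu_i)<(1-\theta)d(e_i).\]
We may choose the numbers $D(\nu_i)$ distinct. As $D(\nu_i)<\ell(e_i)$, we have $h(\nu_i)>\eta(e_i)\ge\hs(\Sigma)$, so $\nu_i\in E$. Finally,
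\[(1-2\theta)\,d\circ\pi\le D\circ\Phi'\le(1-\theta)\,d\circ\pi\le d\le\ell.\]
The left side exceeds $b$ if $\theta$ is small and $\pi$ is close to the identity. This proves the claim.
\medskip

\noindent{\it Step 2: Open dense sets.}
For $\varphi\in C(\Sigma)$ with Birkhoff limit $\varphi^*$, put
\[V_\varphi(\nu)=\int|\varphi^*|\,{\rm d}\nu=\inf_{n\ge1}\frac1n\int|S_n\varphi|\,{\rm d}\nu.\]
This function is affine and upper semicontinuous on $M$, and equals $|\hat\varphi(\nu)|$ when $\nu$ is ergodic. Fix countable dense sets $A_0\subset A(K)$ and $C_0\subset C(\Sigma)$. Consider the following countably many conditions on $\Phi\in\overline{\mathscr A}$, where $a,b\in A_0$ with $b<\ell$, $z\in\mathcal L$, $\varphi\in C_0$ and $n\ge1$:
\begin{itemize}
\item[(i)] $D\circ\Phi>b$ on $K$.
\item[(ii)] $\Phi(x)[z]>0$ for all $x\in K$.
\item[(iii)] $\|\hat\psi\circ\Phi-a\|<1/n$ for some $\psi\in C(\Sigma)$.
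\item[(iv)] Either $|\hat\varphi\circ\Phi|>a-1/n$ at some point, or $V_\varphi\circ\Phi<a$ on $K$.
\end{itemize}
Each condition is open, by semicontinuity and the compactness of $K$. To prove density, take $\Phi\in\mathscr A$ and $\Phi'$ from Step~1, with $b=-1$ if no $b$ is specified. Conditions (i) and (ii) hold for $\Phi'$ by construction.

Distinct ergodic measures are linearly independent, so there is $\psi$ with $\hat\psi(\nu_i)=a(e_i)$ for all $i$. Then $\hat\psi\circ\Phi'=a\circ\pi$, which gives (iii).

If $\Phi$ fails (iv), then $|\hat\varphi(\Phi(e_i))|\le a(e_i)-1/n$ for all $i$. For a fine enough perturbation,
\[V_\varphi\circ\Phi'=\sum_i\lambda_i|\hat\varphi(\nu_i)|\le a\circ\pi-\frac1{2n}<a.\]
So (iv) is dense as well.
\medskip

\noindent{\it Step 3: The generic map.}
Let $\Phi$ satisfy all these conditions. By (i) and (F4) we have $h\circ\Phi=\eta$. By (ii) every $\Phi(x)$ is fully supported. By (iii) the functions $\hat\psi\circ\Phi$ are dense in $A(K)$, so $\Phi$ is injective.

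Let $x$ be an extreme point of $K$. By (iv), every $a\in A_0$ with $a>|\hat\varphi\circ\Phi|$ satisfies $a>V_\varphi\circ\Phi$. Hence (F4) gives $V_\varphi(\Phi(x))\le|\hat\varphi(\Phi(x))|$ for all $\varphi\in C_0$, and by continuity for all $\varphi\in C(\Sigma)$. Applying this to $\varphi-\hat\varphi(\Phi(x))$ shows that $\varphi^*$ is constant $\Phi(x)$-almost everywhere. So $\Phi(x)$ is ergodic.

Thus $F=\Phi(K)$ is a compact convex set whose extreme points are ergodic. By Choquet's theorem and the uniqueness of the ergodic decomposition, $F$ consists exactly of the measures whose ergodic decomposition is carried by $F$. It is therefore a face.
\end{proof}

\subsection{Proof of Theorem A}
Clearly (b) implies (a). If $g$ realizes $(K,\eta)$, then $\max\eta=\hm(g)$. So (a) implies (c), by the upper semicontinuity of $\hm$ and Theorem~\ref{CT}.

Assume (c) and let $\e>0$. Take an ergodic $\mu\in\Mm(f)$ with $h(\mu)=\hm(f)$. Then $\mu\in E$. Apply Proposition~\ref{embed} to the neighborhood $\{\hat f>\Lambda(f)-\e\}$ of $\mu$, and Lemma~\ref{expose} to the resulting face. We obtain $g$ with $\|g-f\|\le2\e$ that fully realizes $(K,\eta)$. \qed

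\subsection{Proof of Theorem B}
Applying (a) to $(1-t)\mu+t\mu_{\rm top}$ with small $t>0$ gives (b). Conversely, any $\mu\in M$ is approximated, together with its entropy, by finite convex combinations of ergodic measures. Under (b) we can replace the components of zero entropy by nearby elements of $E$, and this does not lower the entropy. Proposition~\ref{approx} then gives (a).

Under (b), for any $f$ there are $\nu\in E$ with $\hat f(\nu)$ arbitrarily close to $\Lambda(f)$. Lemma~\ref{expose} with $F=\{\nu\}$ gives (c). Conversely, for an ergodic $\mu$ the same lemma provides $f$ with $\Mm(f)=\{\mu\}$. Under (c), take $g_n\to f$ and $\nu_n\in E\cap\Mm(g_n)$. Then $\nu_n\to\mu$ by \eqref{usc}, which gives (b).

Plainly (d) implies (c). Under (c), Theorem~A with $\eta=\hm(f)/2$ gives (d), and with $\eta=0$ it gives the density of functions fully realizing $(K,0)$. Finally, by \eqref{usc} each of the conditions
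\[\hm(f)<1/n,\qquad{\rm diam}\,\Mm(f)<1/n,\qquad\min_{\mu\in\Mm(f)}\mu[z]>0\]
is open in $f$. They are dense by the case where $K$ is a point and $\eta=0$. The generic statement follows. \qed

\section{Applications to piecewise monotonic maps}
This section proves Theorem~C. Part (a) occupies \S\ref{ret} and \S\ref{fin}, and the examples for part (b) are in \S\ref{cex}.

\subsection{Returning words}\label{ret}
A map $T\colon[0,1]\to[0,1]$ is {\it piecewise monotonic} if $[0,1]$ is the union of non-degenerate closed intervals $I_1,\ldots,I_k$ with disjoint interiors, on each of which interiors $T$ is continuous and strictly monotone. It is {\it transitive} if some orbit is dense. Let $X_T$ be the set of points whose orbits avoid the endpoints of the $I_i$. The coding space $\Sigma_T$ is the closure of the set of itineraries of points of $X_T$, and the entropy of $T$ is $\htop(\Sigma_T)$.

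Let $T$ be transitive with positive entropy, so that $k\ge2$. We use two known facts. First, $\hs(\Sigma_T)=0$ \cite[Proposition~4.1]{STY24}. Second, $T$ is conjugate to a map whose branches are affine with slopes $\pm\beta$, where $\beta>1$ \cite{AM15}. We assume that $T$ has this form. The $k-1$ endpoints of pieces lying in $(0,1)$ are called {\it critical points}.

For $w\in\mathcal L$, let $Z(w)$ be the open interval of points with initial itinerary $w$, with $Z(\emptyset)=(0,1)$. For an open interval $J$ put
\[J\cdot w=T^{|w|}(J\cap Z(w)),\qquad F(w)=(0,1)\cdot w.\]
Then $(J\cdot u)\cdot w=J\cdot uw$ and $|F(w)|=\beta^{|w|}|Z(w)|$. The non-empty intervals $J\cdot w$ are the {\it branch images} of $J$. A {\it germ} is the germ of the left or right open neighborhoods in $[0,1]$ of a point. The map $T$ acts on germs.

The following covering property is well known in terms of Markov diagrams (see \cite[\S4.1]{STY24}). We include a direct proof.

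\begin{lemma}\label{cover}
For every non-empty open interval $J$, every germ is contained in a branch image of $J$. Consequently, finitely many branch images cover all but finitely many points of $[0,1]$.
\end{lemma}
\begin{proof}
Call a germ {\it covered} if it is contained in a branch image of $J$. The image of a covered germ is covered. Let $O$ be the set of points of $(0,1)$ both of whose germs are covered. It is open, and it is dense by transitivity.

Let $l>0$ be the minimum of $|J|$ and of the lengths of the non-empty intervals $O'\cap{\rm int}\,I_i$, where $O'$ runs over the finitely many components of $O$ that contain a critical point. If a component $O'$ has length at least $l$, then each non-empty $O'\cdot i$ lies in $O$ and has length at least $l$. By induction every branch image of $J$ lies in a component of length at least $l$. Every component contains a branch image. So $O$ has finitely many components, and the set $W$ of uncovered germs is finite.

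Suppose $W\ne\emptyset$, and let $U$ be the union of the one-sided $\e$-neighborhoods representing the germs in $W$. Since $T^{-1}W\subset W$ and $\beta>1$, for small $\e$ we have $X_T\cap T^{-1}U\subset U$. So an orbit in $X_T$ that leaves $U$ never returns to it. This contradicts transitivity. The second assertion follows by compactness.
\end{proof}

\begin{lemma}\label{return}
There are an open interval $B$ and a constant $C$ such that, with $\mathcal R=\{v\ne\emptyset\colon B\cdot v\supset B\}$, every non-empty $w\in\mathcal L$ extends to a word $uwu'\in\mathcal R$ with
\[|u|+|u'|\le C\big(1+\log(1/|F(w)|)\big).\]
\end{lemma}
\begin{proof}
Fix $q$ with $\beta^q\ge4$, and let $l$ be the least length of $Z(u)$ for $u\in\mathcal L_q$. An interval shorter than $l$ meets at most two of these $Z(u)$, so it has a branch image, under a word of length $q$, at least twice as long. Hence any interval $J$ has a branch image of length at least $l$ under a word of length $O(1+\log(1/|J|))$.

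Choose finitely many open intervals such that every interval of length at least $l$ contains one of them. By Lemma~\ref{cover}, some $B=(0,\e)$ lies in a branch image of each of them. Again by Lemma~\ref{cover}, finitely many branch images of $B$, say $R_0$ of them, cover all but finitely many points. One of these, $B\cdot u$, covers at least a fraction $1/R_0$ of $Z(w)$. So $|B\cdot uw|\ge|F(w)|/R_0$. Expand this interval to length $l$, and then map it over $B$ in bounded time. This gives $u'$.
\end{proof}

The set $\mathcal R$ is closed under concatenation. Let $P\subset M$ be the closed set of all limits of $\bar v_n$ with $v_n\in\mathcal R$ and $|v_n|\to\infty$. By Lemma~\ref{return}, for $w_n\in\mathcal L$ with $|w_n|\to\infty$,
\begin{equation}\label{crit}
\bar w_n\to\mu\ \text{ and }\ \frac{\log|F(w_n)|}{|w_n|}\to0\quad\Longrightarrow\quad\mu\in P.
\end{equation}

\begin{lemma}\label{P}
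The set $P$ is the closure of the periodic measures. Each of its elements is a limit of ergodic measures of positive entropy.
\end{lemma}
\begin{proof}
Let $\bar v_n\to\mu$ as in the definition of $P$. The periodic measures of the points $v_n^\infty\in\Sigma_T$ tend to $\mu$.

Every word of $\mathcal L$ occurs in a word of $\mathcal R$, and the entropy is positive. So $\mathcal R$ does not consist of powers of one word, and contains words $a,b$ with $ab\ne ba$. The free concatenations of $v_nab$ and $v_nba$ generate subshifts of positive entropy, all of whose invariant measures tend to $\mu$.

Finally let $w^\infty\in\Sigma_T$. After doubling $w$, the map $T^{|w|}$ on $Z(w)$ extends to an increasing expanding affine map $L$ of $\mathbb R$. The sets $Z(w^n)=\bigcap_{i<n}L^{-i}Z(w)$ are non-empty, so the fixed point of $L$ lies in the closure of $Z(w)$. Hence $L^{-1}Z(w)\subset Z(w)$, and $F(w^n)=F(w)$ for all $n$. By \eqref{crit} the periodic measure of $w^\infty$ lies in $P$.
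\end{proof}

\subsection{Proof of Theorem C(a)}\label{fin}
We show that the orbits of an exceptional measure shadow critical orbits at every scale. The concluding count is in the spirit of Boshernitzan's bound for subshifts of linear complexity \cite{Bos85}.
\medskip

\noindent{\it Step 1: The candidates.}
Let $\mathcal K$ be the set of the $2k-2$ germs at critical points. For $c\in\mathcal K$ and a large integer $d$, let $N(c,d)$ be the open one-sided neighborhood of length $\beta^{-d}$ representing $c$. Let $\tau(c,d)$ be the least $j\ge1$ for which $T^jN(c,d)$ contains a critical point. Then $\tau(c,d)\le d$, and $\tau(c,d)$ is non-decreasing in $d$ and tends to infinity.

All points of $N(c,d)$ share an initial itinerary $\omega(c,d)$ of length $\tau(c,d)$, and $\omega(c,d)$ is a prefix of $\omega(c,d')$ for $d\le d'$. If $y\in N(c,d)\cap X_T$, $\tau=\tau(c,d)$ and $d-\tau$ is large, then
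\begin{equation}\label{next}
T^{\tau}y\in N(c',d-\tau)\quad\text{for some }c'\in\mathcal K.
\end{equation}
Indeed, $T^\tau N(c,d)$ has length $\beta^{\tau-d}$ and contains both $T^\tau y$ and a critical point.

Put $R=4^k$. The product $\prod_c\tau(c,m)$ is at most $m^{2k-2}$. So for infinitely many $m$ it grows by a factor of at most $R$ from $m$ to $2m$. For these $m$,
\begin{equation}\label{doubling}
\tau(c,2m)\le R\,\tau(c,m)\quad\text{for all }c\in\mathcal K.
\end{equation}
Fix a sequence of such $m$ along which $\overline{\omega(c,m)}$ converges to some $\nu_c\in M$ for every $c$. We claim that every exceptional measure is one of the $\nu_c$.
\medskip

\noindent{\it Step 2: Proof of the claim.}
Let $\mu$ be exceptional, let $\xi\in\Sigma_T$ be generic for $\mu$, and put $w_n=\xi_1\cdots\xi_n$. By Lemma~\ref{P} and \eqref{crit}, there is $\delta>0$ such that $|F(w_n)|<\beta^{-\delta n}$ for all large $n$.

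For a large $m$ in our sequence put $n=\lceil2m/\delta\rceil$, and choose $y\in X_T\cap Z(w_{n+2m})$. The interval $Z(w_n)$ has an endpoint in $(0,1)$. For some $j<n$, the affine branch of $T^j$ on $Z(w_n)$ sends this endpoint to a critical point. The distance from $T^jy$ to that critical point is less than $\beta^j|Z(w_n)|\le|F(w_n)|<\beta^{-2m}$. So $T^jy\in N(c_0,2m)$ for some $c_0\in\mathcal K$.

Put $d_0=2m$ and $d_{i+1}=d_i-\tau(c_i,d_i)$, and apply \eqref{next} as long as $d_{i+1}\ge m$. We find that $\xi_{j+1}\xi_{j+2}\cdots$ begins with a word
\[z_m=\omega(c_0,d_0)\,\omega(c_1,d_1)\cdots\omega(c_s,d_s),\qquad m\le d_i\le2m,\quad m<|z_m|\le2m.\]
Since $j=O(m)$ and $\xi$ is generic, $\bar z_m\to\mu$.

By \eqref{doubling}, the prefix $\omega(c_i,m)$ makes up at least a fraction $1/R$ of $\omega(c_i,d_i)$. So for some $c$ and infinitely many $m$, disjoint copies of $\omega(c,m)$ fill at least a fraction $1/(2kR)$ of $z_m$. Their lengths tend to infinity, so in the limit $\mu\ge\nu_c/(2kR)$. As $\mu$ is ergodic and $\nu_c$ is invariant, $\mu=\nu_c$.
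\medskip

\noindent{\it Step 3: The remaining assertions.}
There are finitely many ergodic measures outside the closed set $P$, so each exceptional $\mu$ is isolated among ergodic measures. Since $\hs(\Sigma_T)=0$, Proposition~\ref{approx} with $s=0$ forces $h(\mu)=0$. Take $f$ with $\Mm(f)=\{\mu\}$. By \eqref{usc}, for $g$ near $f$ all ergodic measures in $\Mm(g)$ are near $\mu$, and so $\Mm(g)=\{\mu\}$. The last assertion of (a) is in Lemma~\ref{P}. \qed

\subsection{Proof of Theorem C(b)}\label{cex}
There is a minimal interval exchange $S$ of $2r+2$ intervals with $r+1$ distinct ergodic measures $\mu_0,\ldots,\mu_r$. This is due to Keane \cite{Kea77} for $r=1$; see \cite{Fic14} for all $r$. These measures are non-atomic and fully supported. We blow up one backward orbit of $S$, in the manner of Denjoy.

Choose a point $p$ whose full orbit avoids the endpoints of the exchanged intervals, and whose backward orbit $p_n=S^{-n}p$, $n\ge0$, is equidistributed for $\mu_0$. Removing $p$ and those endpoints from $[0,1]$ leaves open intervals $\Delta_1,\ldots,\Delta_{2r+3}$. Define
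\[\phi(x)=\sum_{n\colon p_n<x}2^{-n-1},\qquad G_n=\big(\phi(p_n),\,\phi(p_n)+2^{-n-1}\big).\]
The function $\phi$ is strictly increasing, and the disjoint intervals $G_n$ have total length $1$. Let $q\colon[0,1]\to[0,1]$ be the monotone map with $q\circ\phi={\rm id}$, which collapses $\overline{G_n}$ to $p_n$. Our $2r+4$ pieces are the closures $I_i$ of $q^{-1}(\Delta_i)$, and $I_*=\overline{G_0}$.

For $x<y$ in the same $\Delta_i$ we have $p_0\notin[x,y)$, and $p_{n+1}\in[x,y)$ if and only if $p_n\in[Sx,Sy)$. Hence
\[\phi(Sy)-\phi(Sx)=2(\phi(y)-\phi(x)).\]
So we can define $T$ on ${\rm int}\,I_i$ as the affine map of slope $2$ with $T\circ\phi=\phi\circ S$ on $\Delta_i$. It satisfies $q\circ T=S\circ q$ there, and maps $G_n$ onto $G_{n-1}$ for $n\ge1$. On $G_0$, which has length $1/2$, let $T$ be the increasing affine map onto $(0,1)$. The values at the endpoints of the pieces are arbitrary.

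An open interval either lies in one $G_n$, in which case $T$ doubles its length, or contains some $G_n$. As $T^{n+1}G_n=(0,1)$, every open interval has $(0,1)$ as a branch image. Thus $T$ is transitive by Baire's theorem.

Let $g_n$ be the itinerary of $G_n$ of length $n+1$. It lists the intervals $\Delta_i$ containing $p_n,\ldots,p_1$, followed by $*$. All concatenations of these words lie in $\mathcal L$, so the entropy is positive.

Let $\tilde\mu_j$ be the law of the $S$-itinerary under $\mu_j$, which is also the law of the $T$-itinerary under $\phi_*\mu_j$. Since itineraries separate the points of $X_T$, the $\tilde\mu_j$ are distinct ergodic measures on $\Sigma_T$. We have $\tilde\mu_j[*]=0$, and $\bar g_n\to\tilde\mu_0$ by the choice of $p$.

Every periodic sequence in $\Sigma_T$ contains $*$. Otherwise all powers of some word $w$ would be itineraries of $S$. The translation by which $S^{|w|}$ acts on the points with itinerary $w$ could then be iterated arbitrarily often inside $[0,1]$. It would be trivial, contrary to minimality. Moreover, if $w*\in\mathcal L$ and $w$ does not contain $*$, then a point $y$ with this itinerary has $S^{|w|}q(y)=p$. Since $S$ is injective, $w*=g_{|w|}$. So the period of any periodic sequence is, up to a shift, a concatenation of the words $g_n$.

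Suppose periodic measures $\nu_l$ converge to $\tilde\mu_j$. Then $\nu_l[*]\to0$. For fixed $N$, the words $g_n$ with $n<N$ fill a proportion of the period at most $N\nu_l[*]$, which tends to $0$. Hence $\nu_l\to\tilde\mu_0$. This shows that $\tilde\mu_1,\ldots,\tilde\mu_r$ are exceptional.

Finally, suppose periodic measures of $T$ converge to $\phi_*\mu_j$. The limit is non-atomic and only finitely many periodic orbits are not in $X_T$, so we may assume they lift to periodic measures on $\Sigma_T$. The continuous projection $\Sigma_T\to[0,1]$ is one-to-one over $X_T$, which carries $\phi_*\mu_j$. So the lifts converge to $\tilde\mu_j$, and $j=0$. \qed

\section{Subshifts with positive obstruction entropy to specification}

\subsection{Proof of Theorem D(a)}
By Grillenberger's theorem \cite{Gri73} there is a strictly ergodic two-sided subshift $Y$ of entropy $H$, over some alphabet $A_1$. Let $\mu_Y$ be its invariant measure. Add a symbol $0$ and a set $A_2$ of more than $e^H$ further symbols. Call {\it generators} the symbols of $A_2$ and the words $w0^{|w|}$ with $w$ in the language of $Y$. Let $\Sigma$ be the two-sided subshift whose words are the subwords of concatenations of generators. Then $Y\subset\Sigma$ and $\htop(\Sigma)>H$.

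Let $\mathcal G$ consist of the concatenations of generators, $\mathcal C^p$ of the suffixes of generators, and $\mathcal C^s$ of their prefixes. A subword $w0^j$ of a generator is a prefix of a generator if $j\le|w|$, and a suffix of one otherwise. So this is a decomposition. It is admissible, because the finitely many suffixes and prefixes of length at most $N$ can be completed to generators of bounded length. Also $h(\mathcal C^p\cup\mathcal C^s)=H$. Thus $\hs(\Sigma)\le H$.

Let $f$ be the indicator function of $\{x_1\in A_1\}$. A finite maximal run of $n$ symbols from $A_1$ is followed by $n$ zeros. So every ergodic $\nu\ne\mu_Y$ has $\hat f(\nu)\le1/2$, while $\hat f(\mu_Y)=1$. Therefore $\Mm(g)=\{\mu_Y\}$ whenever $\|g-f\|<1/4$. As $\hm(f)=H$, this would contradict Theorem~A if $\hs(\Sigma)<H$. Hence $\hs(\Sigma)=H$. \qed

\subsection{Proof of Theorem D(b)}
We forbid words of low complexity, as in \cite{DLS08}, but so sparingly that random gaps still permit gluing. For power-free shifts, Climenhaga \cite{Cli25} has shown that non-uniform specification is compatible with the absence of periodic points.
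\medskip

\noindent{\it Step 1: The subshift.}
The alphabet is $\{0,1,\ldots,10\}$, and $|w|_0$ is the number of zeros in $w$. For $w\neq\emptyset$ let $c(w)$ be the prefix Kolmogorov complexity of $w$ plus a sufficiently large constant, and put $c(\emptyset)=0$. We use three properties:
\begin{itemize}
\item at most $2^s$ non-empty words have $c(w)\le s$;
\item $c(uv)\le c(u)+c(v)$;
\item for an ergodic measure of zero entropy, $c(x_1\cdots x_n)/n\to0$ almost everywhere.
\end{itemize}
The first two are standard \cite{LV08}, and the third is Brudno's theorem \cite{Bru83}. Let $\gamma\ge1$ bound $c$ on single symbols. Let $c_m(w)$ be the minimum of $\sum_ic(u_i)$ over factorizations $w=u_1u_2\cdots$ with $|u_i|\le m$.

Put $b_q=2\gamma q^22^{q/2}$ and fix $q_0\ge2$ with $\sum_{q\ge q_0}b_q9^{1-q}\le1$. Call $w$ {\it forbidden} if it begins and ends with non-zero symbols and, for some $m\ge1$,
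\begin{equation}\label{forb}
|w|\ge2\gamma m(m+q_0),\qquad c_m(w)+4|w|_0\le|w|,\qquad c(w)\le\frac{|w|}{4\gamma m}.
\end{equation}
Let $\Sigma$ be the set of two-sided sequences with no forbidden subword. Padding with zeros shows that $\mathcal L$ consists of all words with no forbidden subword.

We need a counting argument of a known type \cite{Mil12,Ros20}. Suppose that on each interval of $q\ge q_0$ consecutive indices, at most $b_q$ patterns in $\{1,\ldots,10\}^q$ are declared bad. Let $N_r$ count the sequences in $\{1,\ldots,10\}^r$ with no bad pattern. By induction on $r$,
\begin{equation}\label{count}
N_{r+1}\ge10N_r-\sum_{q_0\le q\le r+1}b_qN_{r+1-q}\ge\Big(10-\sum_{q\ge q_0}b_q9^{1-q}\Big)N_r\ge9N_r.
\end{equation}
There are at most $2^{q/2}$ forbidden words of length $q$, and none for $q<q_0$. So the points of $\Sigma$ without zeros form a subshift of entropy at least $\log9$. The function $f=-1_{[0]}$ therefore has $\Lambda(f)=0$ and $\hm(f)\ge\log9$.
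\medskip

\noindent{\it Step 2: The bound $\hs(\Sigma)\le\log8$.}
Let $\mathcal C^p=\mathcal C^s=\mathcal C$ be the set of $w\in\mathcal L$ with $c(w)+4|w|_0\le3|w|$. Then $h(\mathcal C)\le\log8$, and $\mathcal C$ is closed under concatenation within $\mathcal L$. Let $\mathcal G$ be the set of words of $\mathcal L$ with no non-empty prefix or suffix in $\mathcal C$. Removing from a word its longest prefix in $\mathcal C$, and then the longest suffix in $\mathcal C$ of what is left, shows that this is a decomposition.

To prove admissibility, let $y_1,\ldots,y_r\in\mathcal G^N$ and put $L=12N+3$. We look for non-zero symbols $a_i$ such that
\[y_1\,0^La_10^L\,y_2\,0^La_20^L\cdots y_r\in\mathcal L.\]
Suppose a forbidden word $w$ of length $n$ occurs in this word, and let $m$ be as in \eqref{forb}. It begins and ends with non-zero symbols and lies in no single $y_i$. So it contains some number $q\ge1$ of the $a_i$, and $Z\ge qL$ of the inserted zeros. It meets at most $2q$ of the $y_i$, and it meets the $\mathcal G$-part of each in a prefix or suffix $p_i$, possibly empty. Thus $n\le\sum|p_i|+Z+q+4Nq$, and by the choice of $L$,
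\[3n\le3\sum_i|p_i|+4Z.\]
Restricting an optimal factorization of $w$ to the $p_i$ cuts at most two factors for each $i$. Hence $\sum c(p_i)\le c_m(w)+4\gamma mq$. By \eqref{forb} and the definition of $\mathcal G$,
\[n\ge c_m(w)+4|w|_0\ge\sum_i\big(c(p_i)+4|p_i|_0\big)+4Z-4\gamma mq\ge3n-4\gamma mq.\]
So $n\le2\gamma mq$. Now \eqref{forb} gives $q\ge m+q_0$, $n\le2\gamma q^2$ and $c(w)\le q/2$.

The $q$ symbols $a_i$ in this occurrence are determined by $w$ and by the position in $w$ of the first of them. So on any $q$ consecutive indices at most $b_q$ patterns can create a forbidden word in this way, and none can if $q<q_0$. By \eqref{count} a suitable sequence $(a_i)$ exists. Thus $\mathcal G^N$ has (W)-specification with gap size $2L+1$, and $\hs(\Sigma)\le\log8<\hm(f)$.
\medskip

\noindent{\it Step 3: No maximizing measure of zero entropy.}
Let $\|g-f\|<1/16$. Every $\nu\in\Mm(g)$ then has $\nu[0]<1/8$. If one of them had zero entropy, so would an ergodic one, which we call $\nu$. By Brudno's theorem and bounded convergence, there is $m$ with $\int c(x_1\cdots x_m)\,{\rm d}\nu<m/4$. Averaging over the $m$ ways of cutting into consecutive words of length $m$ gives
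\[c_m(x_1\cdots x_n)\le\frac1m\sum_{i=0}^{n-m}c(x_{i+1}\cdots x_{i+m})+2\gamma m.\]
By the theorems of Birkhoff and Brudno, for almost every $x$ the word $x_1\cdots x_n$ satisfies \eqref{forb} for all large $n$. Choose such an $x$ with $x_1\ne0$ and a large $n$ with $x_n\ne0$. We obtain a forbidden word in a point of $\Sigma$, a contradiction. \qed

\end{document}
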